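\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\len}{length}
\newcommand{\VQA}{V_{n}({\bf q},{\mathcal A})}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\tZ}{\widetilde{Z}}

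\begin{document}

\title[Discriminants of filtered deformations]
{Discriminant formulas for filtered deformations of skew polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the discriminant, over the center, of every PI algebra whose
associated graded ring is a skew polynomial ring. No freeness is assumed.
For generalized quantum Weyl algebras we obtain a closed formula, answering
a question of Chan-Young-Zhang. We also show that every noetherian PI
Artin-Schelter regular algebra has a reflexive hull discriminant.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Dedekind, the different of a tamely ramified number field is
$$\prod_{P} P^{\,e_P-1},$$
where $e_P$ is the ramification index of the prime $P$, and the discriminant
is the norm of this ideal. Maximal orders in central simple algebras obey the
same rule \cite{Re}. For an algebra given by generators and relations,
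however, the ramified primes are hard to find, and often the center itself is
unknown. Explicit formulas are wanted because the discriminant controls
automorphisms \cite{CPWZ1,CPWZ2}, cancellation \cite{BZ} and the Azumaya
locus \cite{BY}.

Let $T$ be a commutative domain. A \emph{generalized quantum Weyl algebra}
$\VQA$ is a $T$-algebra with generators $x_1,\dots,x_n$ and relations
\begin{equation}
\label{E0.0.1}\tag{E0.0.1}
x_jx_i=q_{ij}x_ix_j+a_{ij}\qquad (i<j,\ q_{ij}\in T^\times,\ a_{ij}\in T)
\end{equation}
in which the ordered monomials form a basis. Chan, Young and Zhang computed
the discriminant for the quantum Weyl algebra in two variables and for the
case where all $q_{ij}=-1$ \cite[Theorems 0.1, 0.2 and 3.6]{CYZ}. They asked
for the discriminant of any $\VQA$ that is finitely generated and free over
its center \cite[Question 0.4]{CYZ}. Later work has gone in three directions.
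\begin{enumerate}
\item[(1)]
{\bf Quantized Weyl algebras.} Levitt and Yakimov \cite{LY} treated the
multiparameter quantized Weyl algebras over central polynomial rings. Brown
and Yakimov \cite[Theorem 6.2]{BY} treated their twisted tensor products when
these are free over the center; see also \cite[Theorem B]{AM}. This includes
algebras \eqref{E0.0.1} in which the pairs $\{i,j\}$ with $a_{ij}\neq0$ are
disjoint.
\item[(2)]
{\bf General methods.} Poisson geometry \cite{NTY1}, cluster algebras
\cite{NTY2} and Frobenius forms \cite{Zh} give formulas over a central
subalgebra over which the algebra is free or projective.
\item[(3)]
{\bf Non-free algebras.} Chan, Gaddis, Won and Zhang \cite{CGWZ1}, building
on \cite{CPWZ2}, defined the reflexive hull discriminant. They proved
existence results for skew polynomial rings and some other families.
\end{enumerate}
Our main theorem concerns the full center of an arbitrary PI filtered
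deformation of a skew polynomial ring. We write $d(A/Z)$ for the discriminant
with respect to the regular trace. If $A$ is not free over $Z$, this means
the reflexive hull discriminant [Definition \ref{def1.2}].

Let $k$ be a field, and let $k_{\bf q}[y_1,\dots,y_n]$ be the skew polynomial
ring with relations $y_jy_i=q_{ij}y_iy_j$, where $q_{ii}=q_{ij}q_{ji}=1$. The
$y_i$ may have any positive degrees. This ring is PI exactly when the
$q_{ij}$ are roots of unity. In that case put
\begin{equation}
\label{E0.0.2}\tag{E0.0.2}
\Lambda=\Big\{\lambda\in\ZZ^n \;\Big|\; \prod_{j}q_{ij}^{\lambda_j}=1
\text{ for all } i\Big\},
\qquad f_i=\gcd\{\lambda_i\mid\lambda\in\Lambda\}.
\end{equation}
The integers $f_i$ come from \cite{CGWZ2}, where $\prod_i y_i^{f_i-1}$ is
called the ozone Jacobian.

\begin{theorem}
\label{thm0.1}
Let $A$ be a filtered PI algebra with $\gr A=k_{\bf q}[y_1,\dots,y_n]$, and
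let $r$ be the rank of $A$ over its center $Z$. If $r=0$ in $k$, then
$d(A/Z)=0$. Otherwise $r=[\ZZ^n:\Lambda]$, and we have the following.
\begin{enumerate}
\item[(1)]
There is exactly one normal element $\Omega\in A$ with
$\gr\Omega=y_1^{f_1-1}\cdots y_n^{f_n-1}$, and
$$d(A/Z)=_{k^\times}\Omega^{\,r}.$$
\item[(2)]
The ramified height one primes of $A$ are indexed by the blocks $B$ of a
partition of $\{i\mid f_i>1\}$. The prime indexed by $B$ is generated by a
normal element with leading term $\prod_{i\in B}y_i$, and its ramification
index equals $f_i$ for every $i\in B$.
\end{enumerate}
\end{theorem}

For $\VQA$ we can write $\Omega$ down. Let $\Gamma$ be the graph on
$\{1,\dots,n\}$ whose edges are the pairs with $a_{ij}\neq0$. Suppose that
$q_{ij}\ne1$ on every edge, and put $b_{ij}=a_{ij}/(1-q_{ij})$, an element of
the fraction field of $T$. For a set $I$ of indices, $x_I$ and $y_I$ denote
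the products over $I$ in increasing order. For a connected component $B$ of
$\Gamma$, define
\begin{equation}
\label{E0.1.1}\tag{E0.1.1}
\omega_B=\sum_{M}(-1)^{|M|}\,\epsilon(M)
\Big(\prod_{\{i<j\}\in M}b_{ij}\Big)\,x_{B\setminus M}.
\end{equation}
Here $M$ runs over the matchings (sets of disjoint edges) in $B$, the set
$B\setminus M$ consists of the unmatched vertices, and the scalar
$\epsilon(M)$ is defined by
$y_B=\epsilon(M)\big(\prod_{\{i<j\}\in M}y_iy_j\big)y_{B\setminus M}$.
The $q_{ij}$ on the edges of $B$ turn out to have a common order $\ell_B$.
Let ${\mathfrak c}_B$ be the fractional ideal of $T$ generated by the
coefficients of $\omega_B$.

\begin{theorem}
\label{thm0.2}
Let $A=\VQA$ be a finite module of rank $r$ over its center $Z$. Assume that
$T$ is a field or that $A$ is free over $Z$. If $q_{ij}=1$ on some edge of
$\Gamma$, then $d(A/Z)=0$. Otherwise $r=[\ZZ^n:\Lambda]$, the integer $f_i$
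has a constant value $f_B$ on each component $B$, and
$$d(A/Z)=c\,\prod_{B}\omega_B^{\,r(f_B-1)}$$
for a nonzero $c\in T$ with the following properties.
\begin{enumerate}
\item[(1)]
For every valuation ring $\cO$ between $T$ and its fraction field,
$$c\,\cO=r^r\prod_{|B|>1}{\mathfrak c}_B^{\,r(\ell_B-f_B)}\,\cO.$$
\item[(2)]
If $r\in T^\times$, or if the center of $\gr A$ is a polynomial ring, then
$c=_{T^\times}r^r$.
\end{enumerate}
\end{theorem}

This answers \cite[Question 0.4]{CYZ}, and both main formulas of \cite{CYZ}
follow from it [Examples \ref{ex6.2} and \ref{ex6.3}]. Part (1) determines $c$
up to a unit of the integral closure of $T$. For a non-normal $T$ outside the
cases in part (2) we claim no more than that. The non-free theory is needed
even for the question as posed, since $A$ can be free over its center when
$\gr A$ is not, and then $c$ can differ from $r^r$ [Example \ref{ex6.4}]. The
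graph $\Gamma$ was studied by Fish and Jordan \cite{FJ}, who found the normal
elements attached to paths and odd cycles.

Theorem \ref{thm0.1} rests on a result about a larger class of algebras.
Following \cite{CJ}, we call a noetherian PI domain a \emph{unique
factorization ring} (UFR) if each height one prime is generated by a normal
element.

\begin{theorem}
\label{thm0.3}
Let $A$ be a filtered PI algebra over $k$ such that $S=\gr A$ is noetherian,
connected graded and of finite global dimension. Let $r$ be the rank of $A$
over its center $Z$.
\begin{enumerate}
\item[(1)] The discriminant $d(A/Z)$ exists.
\item[(2)] If $r\neq0$ in $k$, then $\gr Z=Z(S)$ and
$\gr d(A/Z)=_{k^\times}d(S/Z(S))$.
\item[(3)] If $S$ is a UFR, then so is $A$.
\end{enumerate}
\end{theorem}

Part (1) settles the existence problem raised for connected graded Calabi-Yau
algebras in \cite[Introduction and Question 4.9]{CGWZ1}. Part (2) removes,
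over the center, the freeness hypotheses from the leading term formula
recalled in \cite[Lemma 1.5]{CYZ}. We do not know whether the hypothesis of
part (3) is automatic.

\begin{question}
\label{que0.4}
Is every noetherian PI Artin-Schelter regular algebra a UFR?
\end{question}

This is known in dimension three \cite{LW}. A positive answer would make
$d(A/Z)$ the $r$-th power of a normal element throughout Theorem
\ref{thm0.3}.

As an application, we extend the criterion of \cite[Theorem 3]{CPWZ2} from
skew polynomial rings to generalized quantum Weyl algebras. An automorphism
is \emph{affine} if it preserves $k+\sum_i kx_i$. An algebra $A$ is
\emph{strongly cancellative} if $A[t_1,\dots,t_m]\cong E[t_1,\dots,t_m]$
always implies $A\cong E$.

\begin{theorem}
\label{thm0.5}
Let $A=\VQA$, $n\geq2$, be defined over a field of any characteristic.
Suppose that the $q_{ij}$ are roots of unity and that $q_{ij}\neq1$ on every
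edge of $\Gamma$. Then all automorphisms of $A$ are affine if and only if
$f_i>1$ for all $i$. In that case $A$ is strongly cancellative.
\end{theorem}

Section \ref{sec1} collects facts on maximal orders. Theorem \ref{thm0.3} is
proved in Sections \ref{sec2} and \ref{sec3}, and Theorem \ref{thm0.1} in
Section \ref{sec4}. Section \ref{sec5} describes the center of $\VQA$, which
leads to Theorem \ref{thm0.2} in Section \ref{sec6}. The last section
contains the proof of Theorem \ref{thm0.5}.

\section{Preliminaries}
\label{sec1}

Until Section \ref{sec6} the base ring is a field $k$. We write
$a=_{Z^\times}b$ if $a$ and $b$ differ by a unit of $Z$. A filtration is an
exhaustive multiplicative chain $k=F_0\subseteq F_1\subseteq\cdots$, and
$\gr a$ is the leading term of $a$.

We use the following theorem of Stafford and Zhang
\cite[Theorem 1.1 and Corollary 1.2]{SZ}; see also \cite[Theorem 6.3]{Le}.
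\emph{A noetherian connected graded PI algebra of finite global dimension is
an Artin-Schelter regular domain whose global dimension equals its
GK-dimension. It is a maximal order and a finite module over its center.}
Its center is therefore an affine normal domain.

\begin{hypothesis}
\label{hyp1.1}
The algebra $A\neq k$ is filtered and PI, and $S=\gr A$ is noetherian of
finite global dimension. The center of $A$ is denoted by $Z$.
\end{hypothesis}

Let $R=\bigoplus_i F_it^i\subseteq A[t]$ be the Rees algebra, so that
$$R/tR=S,\qquad R/(t-1)R=A,\qquad R[t^{-1}]=A[t^{\pm1}].$$
The theorem of Stafford and Zhang applies to $R$ and to $S$. Hence $A$ is a
noetherian domain with $A^\times=k^\times$, and it is finite over $Z$. It is
a maximal order \cite[Theorem 5.1.6]{MR}, and $Z$ is an affine normal domain.
Every finitely generated $A$-module has a finite free resolution: resolve the
Rees module of a good filtration and set $t=1$.

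Let $D$ be the quotient division ring of $A$, let $K$ be its center, and put
$r=[D:K]$. We recall the ideal theory of $A$ from \cite[Section 18]{Re} and
\cite{Fo}; it applies equally to $R$ and $S$. Let $\fp$ run over the height
one primes of $Z$. Then $A=\bigcap_\fp A_\fp$. The radical $J_\fp$ of $A_\fp$
is generated by a normal element, and its powers are the only fractional
two-sided ideals of $A_\fp$. The ideals $P=A\cap J_\fp$ are the height one
primes of $A$. The \emph{ramification index} $e_P$ is defined by
$\fp A_\fp=J_\fp^{e_P}$, and $P$ is \emph{ramified} if $e_P>1$. A nonzero
fractional two-sided ideal $I$ is \emph{divisorial} if $I=\bigcap_\fp I_\fp$.
The divisorial ideals form a free abelian group on the height one primes.
Each of them is reflexive as a one-sided module and satisfies
$\End(I_A)=A$. Thus $A$ is a UFR if and only if all divisorial ideals have
the form $uA=Au$.

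For $a\in D$, let $\tr(a)\in K$ be the trace of left multiplication by $a$.
Since $Z$ is normal, $\tr(A)\subseteq Z$. For an algebra with a basis
$\{a_i\}$ over a central subring, the discriminant is $\det(\tr(a_ia_j))$,
with the trace taken over that subring. This applies to $A_\fp$ over the
discrete valuation ring $Z_\fp$.

\begin{definition}
\label{def1.2}
An element $d\in Z$ is the \emph{discriminant} $d(A/Z)$ if
$d=_{Z_\fp^\times}d(A_\fp/Z_\fp)$ for every height one prime $\fp$ of $Z$.
\end{definition}

Such a $d$ is unique up to $k^\times$, and it is the usual discriminant when
$A$ is free over $Z$. The definition says that $d$ generates the reflexive
hull of the ideal spanned by all $r\times r$ determinants
$\det(\tr(a_ia'_j))$ with $a_i,a_j'\in A$. So $d$ is both the
${\mathcal R}$-discriminant and the $\overline{\mathcal R}$-discriminant of
\cite[Definition 1.3]{CGWZ1}. The map $\tr$ is $\sqrt r$ times the reduced
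trace. If $r=0$ in $k$, then $\tr=0$ and $d(A/Z)=0$. Otherwise the trace form
on $D$ is nondegenerate, and
$$A^\vee=\{u\in D\mid \tr(uA)\subseteq Z\}$$
is a fractional two-sided ideal. The next lemma is classical.

\begin{lemma}
\label{lem1.3}
If $r\neq0$ in $k$, then $d(A_\fp/Z_\fp)A_\fp=J_\fp^{\,r(e_P-1)}$.
\end{lemma}

\begin{proof}
Put $e=e_P$ and let $\pi$ generate $\fp Z_\fp$. Elements of $J_\fp$ are
nilpotent modulo $\pi$, so $\tr(J_\fp)\subseteq\pi Z_\fp$. This gives
$J_\fp^{1-e}=\pi^{-1}J_\fp\subseteq A_\fp^\vee$. On the other hand
$\tr(\pi^{-1})=r\pi^{-1}\notin Z_\fp$. Hence $A_\fp^\vee=J_\fp^{1-e}$. The
quotients $J_\fp^i/J_\fp^{i+1}$ all have the same length over $Z_\fp$, namely
$r/e$. The valuation of the discriminant is therefore
$\len(A^\vee_\fp/A_\fp)=r(e-1)/e$.
\end{proof}

\begin{lemma}
\label{lem1.4}
Let $E$ be $R$ or $S$, and let $C$ be a graded central polynomial subalgebra
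over which $E$ is finite. Then $E$ is free over $C$, and
$\Ext^i_E(N,E)\cong\Ext^i_C(N,C)$ as $C$-modules for every $E$-module $N$.
\end{lemma}

\begin{proof}
Take a maximal $E$-regular sequence $c_1,\dots,c_j$ of homogeneous elements
of $C_+$. Then $E/(c_1,\dots,c_j)$ has nonzero socle, and by Rees' lemma this
socle is $\Ext^j_E(k,E)$. Artin-Schelter regularity forces $j=\dim C$, so $E$
is free over $C$. Taking for the $c_i$ the variables of $C$, we also see that
$E/C_+E$ has one-dimensional socle on each side. Its dual
$\Hom_C(E,C)\otimes_Ck$ is then cyclic on each side. By Nakayama's lemma and
a comparison of ranks, $\Hom_C(E,C)\cong E$ as a left and as a right module.
Adjunction gives the formula for $\Ext$.
\end{proof}

For $s\in\ZZ^n$ we write $y^s=y_1^{s_1}\cdots y_n^{s_n}$. We let $v_i$ be the
$y_i$-adic valuation of a skew polynomial ring, and we let $L$ be the order
of the group generated by the $q_{ij}$. Note that $L\neq0$ in $k$ and
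$L\ZZ^n\subseteq\Lambda$. The following is essentially known; compare
\cite[Theorem 2.11]{CPWZ2} and \cite[Section 4]{CGWZ1}.

\begin{lemma}
\label{lem1.5}
A PI skew polynomial ring $S=k_{\bf q}[y_1,\dots,y_n]$ is a UFR of rank
$r=[\ZZ^n:\Lambda]$ over its center, and
$d(S/Z(S))=_{k^\times}\prod_i y_i^{r(f_i-1)}$.
\end{lemma}

\begin{proof}
The center of the quantum torus ${\mathbb T}=S[y_1^{-1},\dots,y_n^{-1}]$ is
the Laurent polynomial ring spanned by the $y^\lambda$ with
$\lambda\in\Lambda$. Monomials representing $\ZZ^n/\Lambda$ form a basis of
${\mathbb T}$ over it. We have $\tr(y^s)=ry^s$ for $s\in\Lambda$, and
$\tr(y^s)=0$ otherwise. As $r$ divides $L^n$, the trace form is perfect, and
${\mathbb T}$ is Azumaya.

Let $P$ be a height one prime of $S$ other than the $y_iS$. Then $P$ is
unramified and $P{\mathbb T}=z{\mathbb T}$ for a central $z$. Choose
$u=y^sz$ with $v_i(u)=0$ for all $i$. Then $u$ is normal in $S$ and
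$P=u{\mathbb T}\cap S=uS$. So $S$ is a UFR. Finally, the value group of $v_i$
on the fraction field of $Z(S)$ is $f_i\ZZ$, so $y_iS$ has ramification index
$f_i$. Lemma \ref{lem1.3} gives the discriminant.
\end{proof}

\begin{lemma}
\label{lem1.6}
Let $i\ne j$, and let $g=y^s$ be a Laurent monomial with $s_i=s_j=1$ that
commutes with $y_l$ for all $l\neq i,j$. Write $y_jg=\xi gy_j$, and let
$\ell$ be the order of $\xi$. Then $y^\lambda$ commutes with $g$ if and only
if $\lambda_i\equiv\lambda_j\pmod\ell$. Moreover $f_i=f_j$, and this integer
divides $\ell$.
\end{lemma}

\begin{proof}
Since $g$ commutes with itself, $y_ig=\xi^{-1}gy_i$. This gives the first
claim. The element $g^\ell$ is central, so $f_i$ and $f_j$ divide $\ell$.
They are equal because $\lambda_i\equiv\lambda_j\pmod \ell$ on $\Lambda$.
\end{proof}

\section{Discriminant of a filtered algebra}
\label{sec2}

Hypothesis \ref{hyp1.1} is in force in this section and the next. We begin
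with Theorem \ref{thm0.3}(1). The triviality of $K_0$ was used in a related
way by Braun and Hajarnavis \cite{BH}, who showed that the class group of the
center is torsion.

\begin{proposition}
\label{pro2.1}
The discriminant $d(A/Z)$ exists.
\end{proposition}

\begin{proof}
We may assume $r\neq0$ in $k$. Every finitely generated $Z$-module $N$ has a
divisor class $c(N)$. It is additive on exact sequences, and for a torsion
module it is the class of $\sum_\fp\len(N_\fp)[\fp]$
\cite[VII, \S4.7]{Bo}. The $A$-module $A^\vee$ has rank one, so the
alternating sum of the ranks in a finite free resolution is $1$. Hence
$c(A^\vee)=c(A)$, that is, $c(A^\vee/A)=0$. So
$\sum_\fp\len(A_\fp^\vee/A_\fp)[\fp]$ is the divisor of some $d\in Z$. Its
coefficient at $\fp$ is the valuation of $d(A_\fp/Z_\fp)$, as required.
\end{proof}

The center of $R$ is $\tZ=\bigoplus_i(Z\cap F_i)t^i$. The ideal $\ft=t\tZ$ is
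a height one prime with $\tZ/\ft=\gr Z\subseteq Z(S)$. Every other height one
prime of $\tZ$ comes from $Z[t^{\pm1}]$. Such a prime either meets $Z$ in
zero, or equals $\widetilde\fp=\fp[t^{\pm1}]\cap\tZ$ for a height one prime
$\fp$ of $Z$.

\begin{lemma}
\label{lem2.2}
Suppose $r\neq0$ in $k$.
\begin{enumerate}
\item[(1)] The discriminant of $R_\ft$ over $\tZ_\ft$ is a unit.
\item[(2)] We have $\gr Z=Z(S)$, and $S$ has rank $r$ over its center.
\item[(3)] Let $\fq$ be a height one prime of $Z(S)$, with preimage $\fQ$ in
$\tZ$. Then $\tZ_\fQ$ is a regular local ring, and $R_\fQ$ is free over it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $R_\ft$ is free of rank $r$ over the discrete valuation ring
$\tZ_\ft$. Its reduction modulo $t$ is the quotient division ring of $S$. The
radical of the trace form of this reduction is an ideal. It does not contain
$1$, because $\tr(1)=r$. So it is zero.

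(2) By part (1), $R_\ft$ has bases $\{a_i\}$ and $\{a_i'\}$ that are dual for
the trace form. For every $a\in R_\ft$,
$$\sum_i a_i\,a\,a_i'=r^{-1}\tr(a).$$
Indeed, the left side does not depend on the choice of dual bases, and the
identity can be checked with matrix units over a splitting field. In
particular $\sum_ia_ia_i'=1$. Now suppose that $a\in R$ is central modulo
$t$. The identity shows that $a$ is congruent modulo $t$ to
$r^{-1}\tr(a)\in\tZ$. Therefore $Z(S)=\tZ/\ft$. The rank of $S$ over
$\tZ/\ft$ is $r$ by the proof of part (1).

(3) By part (2), $\tZ_\fQ/(t)=Z(S)_\fq$ is a discrete valuation ring. So
$\tZ_\fQ$ is regular, and $S_\fq$ is free of rank $r$. By Nakayama's lemma,
$R_\fQ$ is generated by $r$ elements. It has rank $r$, so it is free.
\end{proof}

The next proposition completes the proof of Theorem \ref{thm0.3}(2).

\begin{proposition}
\label{pro2.3}
If $r\neq0$ in $k$, then $\gr d(A/Z)=_{k^\times}d(S/Z(S))$.
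\end{proposition}

\begin{proof}
Let $d=d(A/Z)$ and $\widetilde d=d\,t^{\deg d}$. Then $\widetilde d$ is the
discriminant of $R$ over $\tZ$. At height one primes other than $\ft$ this
follows from $R[t^{-1}]=A[t^{\pm1}]$, and at $\ft$ it is Lemma
\ref{lem2.2}(1). Take $\fq$ and $\fQ$ as in Lemma \ref{lem2.2}(3). The
discriminant of a basis of $R_\fQ$ has the same divisor as $\widetilde d$ in
the normal domain $\tZ_\fQ$, so the two differ by a unit. Reducing modulo
$t$, we find that $d(S_\fq/Z(S)_\fq)$ and $\gr d$ differ by a unit of
$Z(S)_\fq$.
\end{proof}

\section{Unique factorization}
\label{sec3}

Here we prove Theorem \ref{thm0.3}(3), with no condition on $r$. The depth
argument in the first lemma goes back to Auslander and Goldman \cite{AG}; see
\cite{BH,LW} for related results on regular PI algebras. The lifting step
that follows it is modelled on Grothendieck's Lefschetz theorem for local
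Picard groups \cite{Gr}.

Extend $t$ to a homogeneous system of parameters of $\tZ$, and let $C$ be the
polynomial ring that it generates. Then Lemma \ref{lem1.4} applies to
$C\subseteq R$ and to $\overline C=C/tC\subseteq S$.

\begin{lemma}
\label{lem3.1}
Let $I$ be a graded divisorial ideal of $R$, and let $\fp$ be a prime of $C$
of height at most three. Then $I_\fp$ is a projective right $R_\fp$-module.
\end{lemma}

\begin{proof}
The module $I$ has a finite free resolution over $R$. So the projective
dimension of $I_\fp$ over $R_\fp$ is the largest $i$ with
$\Ext^i_R(I,R)_\fp\neq0$. By Lemma \ref{lem1.4} it equals the projective
dimension over $C_\fp$. Since $I$ is reflexive and $R$ is free over $C$, the
depth of $I_\fp$ over $C_\fp$ is at least $\min(2,\operatorname{ht}\fp)$.
This settles the case $\operatorname{ht}\fp\le2$.

Let $\operatorname{ht}\fp=3$. There is then a projective resolution
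$0\to P_1\to P_0\to I_\fp\to0$, and the module
$N=\Ext^1_{R_\fp}(I_\fp,I_\fp)$ has finite length over $C_\fp$. As
$\End(I_R)=R$, we obtain an exact sequence
$$0\to R_\fp\to\Hom(P_0,I_\fp)\to\Hom(P_1,I_\fp)\to N\to0.$$
The first module has depth three, and the next two have depth at least two.
By the depth lemma, $N$ has positive depth if it is nonzero. Hence $N=0$.

Let $U$ be a simple right $R_\fp$-module. The alternating sum of the ranks in
a finite free resolution of $I$ is $1$. Taking lengths over $C_\fp$, we get
$$\len\Hom(I_\fp,U)-\len\Ext^1(I_\fp,U)=\len U>0.$$
So $U$ is a quotient of $I_\fp$. The functor $\Ext^1(I_\fp,-)$ is right exact
and vanishes on $I_\fp$, so it vanishes on $U$. It therefore vanishes on
every module of finite length, in particular on $P_1/\fp P_1$. Right
exactness and Nakayama's lemma give $\Ext^1(I_\fp,P_1)=0$, and the resolution
splits.
\end{proof}

\begin{theorem}
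\label{thm3.2}
If $S$ is a UFR, then $A$ is a UFR.
\end{theorem}

\begin{proof}
Let $P$ be a height one prime of $A$. Then $I=R\cap P[t^{\pm1}]$ is a graded
divisorial ideal of $R$ with $I\cap tR=tI$. Thus $\overline I=I/tI$ is a
nonzero graded ideal of $S$. Its divisorial hull, which is the intersection
of its localizations at the height one primes of $\overline C$, has the form
$uS$. The element $u$ is homogeneous, because it divides a nonzero
homogeneous element.

By Lemma \ref{lem3.1}, $\overline I$ is free over $\overline C$ locally at
every prime of height at most two, and so it agrees with $uS$ at these
primes. Hence $N=uS/\overline I$ is supported in codimension at least three.
By Lemma \ref{lem1.4}, $\Ext^i_S(N,S)=0$ for $i\le2$. Consequently
$$\Hom_S(\overline I,S)=Su^{-1}\qquad\text{and}\qquad
\Ext^1_S(\overline I,S)=0.$$
Since $t$ is regular on $R$ and on $I$, we have
$\Ext^i_R(I,S)=\Ext^i_S(\overline I,S)$. With $I^*=\Hom_R(I,R)$, this gives
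an exact sequence
$$0\to I^*\xrightarrow{\,t\,}I^*\to Su^{-1}\to\Ext^1_R(I,R)
\xrightarrow{\,t\,}\Ext^1_R(I,R)\to0.$$
The graded Nakayama lemma shows first that $\Ext^1_R(I,R)=0$, and then that
$I^*$ is cyclic. Being torsion-free, $I^*$ is free of rank one. So
$I=I^{**}=wR$ for a homogeneous $w$. Now $wRw^{-1}=\End(I_R)=R$, so $w$ is
normal. Setting $t=1$ gives a normal generator of $P$.
\end{proof}

\section{Discriminant of deformations of skew polynomial rings}
\label{sec4}

Let $A$ be as in Theorem \ref{thm0.1}, with $r\neq0$ in $k$. By Lemma
\ref{lem1.5} and Theorem \ref{thm3.2}, every height one prime $P$ of $A$ has
a normal generator $u_P$. We first relate its ramification index to its
leading term.

\begin{lemma}
\label{lem4.1}
For all $P$ and $i$, the integer $f_i$ divides $e_P\,v_i(\gr u_P)$.
\end{lemma}

\begin{proof}
Put $\fp=P\cap Z$ and $w=u_P\,t^{\deg u_P}$. Apply Lemma \ref{lem2.2}(3) to
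$\fq=y_iS\cap Z(S)$. The ring $\tZ_\fQ$ is factorial, so
$\widetilde\fp\tZ_\fQ=z\tZ_\fQ$ for some $z$. We claim that
$w^{e_P}R_\fQ=zR_\fQ$. It suffices to check this at the height one primes of
$\tZ_\fQ$. At $\widetilde\fp$, if it occurs, both sides are generated by a
uniformizer of $Z_\fp$. At the other primes, including $\ft$, both $w$ and
$z$ are units. This proves the claim. Modulo $t$, it says that
$(\gr u_P)^{e_P}S_\fq$ has a central generator, and $v_i$ takes values in
$f_i\ZZ$ on central elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
The case $r=0$ in $k$ was noted after Definition \ref{def1.2}. Otherwise
$r=[\ZZ^n:\Lambda]$ by Lemmas \ref{lem2.2}(2) and \ref{lem1.5}. Let
$\Omega=\prod_Pu_P^{e_P-1}$, a finite product taken in any order. By Lemma
\ref{lem1.3}, $d(A/Z)A=\Omega^rA$, and so $d(A/Z)=_{k^\times}\Omega^r$.
Proposition \ref{pro2.3} and Lemma \ref{lem1.5} give
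$$(\gr\Omega)^r=_{k^\times}\prod_iy_i^{r(f_i-1)}.$$
In the $\ZZ^n$-graded domain $S$, a divisor of a monomial is a scalar
multiple of a monomial. After rescaling, therefore,
$\gr\Omega=y_1^{f_1-1}\cdots y_n^{f_n-1}$, and $\gr u_P$ is a nonconstant
monomial for each ramified $P$.

Fix $i$ and put $m_P=v_i(\gr u_P)$. Then
\begin{equation}
\label{E4.1.1}\tag{E4.1.1}
\sum_{P\text{ ramified}}(e_P-1)\,m_P=f_i-1.
\end{equation}
By Lemma \ref{lem4.1}, a nonzero summand is at least $e_Pm_P/2\geq f_i/2$. So
\eqref{E4.1.1} has no nonzero summand if $f_i=1$, and exactly one if $f_i>1$.
For that summand, $1\le m_P\le f_i-1$, and $f_i$ divides
$e_Pm_P=f_i-1+m_P$. Hence $m_P=1$ and $e_P=f_i$. This proves part (2).

It remains to prove uniqueness. Let $u$ be normal with $\gr u=\gr\Omega$. Up
to a scalar, $u$ is a product of elements $u_P$. Each factor satisfies
$0<v_i(\gr u_P)<f_i$ for some $i$, so it is ramified by Lemma \ref{lem4.1}.
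The leading terms of the ramified $u_P$ involve disjoint sets of variables.
Thus $\gr u$ determines the multiplicities and the scalar, and $u=\Omega$.
\end{proof}

Because of the uniqueness, it is enough in practice to exhibit one normal
element with the right leading term. In both examples below, the $N$-th
powers of the generators are central, where $N$ is the order of the group
generated by the parameters. So $r$ divides a power of $N$ and is nonzero
in $k$.

\begin{example}
\label{ex4.2}
Let $A$ be the algebra of $m\times m'$ quantum matrices, where $q$ is any
root of unity. With $\deg x_{ij}=ij$, the ring $\gr A$ is a skew polynomial
ring. Two of its generators $q$-commute if they share a row or a column, and
commute otherwise. For $-m<h<m'$, let $\Delta_h$ be the quantum minor whose
main diagonal consists of all $x_{ij}$ with $j-i=h$. These minors commute
with the generators up to powers of $q$; see \cite{LL} for generic $q$, from
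which the identities specialize. The leading term of $\Delta_h$ is the
product of its diagonal entries. Lemma \ref{lem1.6}, applied to
$g=y_{ij}\,y_{i+1,j+1}\,y_{i,j+1}^{-1}\,y_{i+1,j}^{-1}$, shows that the
integers \eqref{E0.0.2} have a constant value $f_{(h)}$ on the $h$-th
diagonal. Hence
$$d(A/Z)=_{k^\times}\prod_h\Delta_h^{\,r(f_{(h)}-1)}.$$
Compare \cite{NTY1,NTY2}, where $q$ has odd order $\ell$ and the base ring is
$k[x_{ij}^\ell]$, and also \cite{GL}.
\end{example}

\begin{example}
\label{ex4.3}
Let $A$ be a multiparameter quantized Weyl algebra as in \cite{LY}, with
pairs of generators $x_j,x_j'$. Suppose that all parameters are roots of
unity and that the diagonal parameters $\epsilon_j$ differ from $1$. Give the
$j$-th pair degree $j$. The elements
$\Theta_j=1+\sum_{i\le j}(\epsilon_i-1)x_i'x_i$ are normal, and
$\Theta_j\Theta_{j-1}^{-1}$ commutes with all generators outside the $j$-th
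pair. By Lemma \ref{lem1.6}, the integers \eqref{E0.0.2} have a common value
$f_{(j)}$ on that pair. So
$d(A/Z)=_{k^\times}\prod_j\Theta_j^{\,r(f_{(j)}-1)}$, whether or not $A$ is
free over $Z$.
\end{example}

\section{Center of generalized quantum Weyl algebras}
\label{sec5}

Let $A=\VQA$ over $k$, filtered by $\deg x_i=1$, and put $y_i=\gr x_i$. We
assume that the $q_{ij}$ are roots of unity and that $q_{ij}\neq1$ on every
edge of $\Gamma$. Set $b_{ji}=b_{ij}$, and $b_{ij}=0$ if $\{i,j\}$ is not an
edge. The relations become
\begin{equation}
\label{E5.0.1}\tag{E5.0.1}
x_jx_i-b_{ij}=q_{ij}(x_ix_j-b_{ij})\qquad\text{for all } i\ne j.
\end{equation}
By \cite[Proposition 6.2]{CYZ},
\begin{equation}
\label{E5.0.2}\tag{E5.0.2}
q_{il}\,q_{jl}=1\qquad\text{if $\{i,j\}$ is an edge and $l\neq i,j$.}
\end{equation}
Equivalently, $y_iy_j$ commutes with $y_l$. For adjacent edges $\{i,j\}$ and
$\{j,l\}$ this gives $q_{jl}=q_{li}=q_{ij}$, as observed in \cite{FJ}. So the
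parameters on the edges of a component $B$ have a common order $\ell_B$. We
put $\ell_B=1$ if $|B|=1$.

To show that $\omega_B$ is normal, we extend \eqref{E0.1.1} to all orderings
of the variables, in the manner of Wick's formula. Let $w$ be a word in
distinct letters $y_i$, and let $M$ be a matching in $\Gamma$ on these
letters. Let $w_M$ be the subword of unmatched letters, and let $w_M(x)\in A$
be the same word in the $x_i$. Define a scalar $\epsilon(w,M)$ by the
equation
$$w=\epsilon(w,M)\Big(\prod_{\{i,j\}\in M}y_iy_j\Big)w_M\quad\text{in }\gr A,$$
where the two letters of each pair keep the order that they have in $w$. The
order of the pairs is immaterial by \eqref{E5.0.2}. Put
\begin{equation}
\label{E5.0.3}\tag{E5.0.3}
\Phi(w)=\sum_M(-1)^{|M|}\,\epsilon(w,M)
\Big(\prod_{\{i,j\}\in M}b_{ij}\Big)\,w_M(x).
\end{equation}
Then $\gr\Phi(w)=w$ and $\Phi(y_B)=\omega_B$.

\begin{lemma}
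\label{lem5.1}
The map $\Phi$ has the following properties.
\begin{enumerate}
\item[(1)] It induces a linear map from the span of the squarefree monomials
in $\gr A$ to $A$.
\item[(2)] If $B$ is a union of components of $\Gamma$, then
$x_i\Phi(y_B)\in k^\times\Phi(y_B)x_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a word $w$ not containing $y_i$, put
$$\partial_iw=\sum_jb_{ij}\,y_j^{-1}w,\qquad
\partial_i'w=\sum_jb_{ij}\,wy_j^{-1},$$
where $y_j$ runs over the letters of $w$.

(1) We use induction on the length of the word. Split the sum
\eqref{E5.0.3} according to whether $i$ is unmatched or matched with some
$j$. By \eqref{E5.0.2} we obtain
\begin{align}
\label{E5.1.1}\tag{E5.1.1}
\Phi(y_iw)&=x_i\Phi(w)-\Phi(\partial_iw),\\
\label{E5.1.2}\tag{E5.1.2}
\Phi(wy_i)&=\Phi(w)x_i-\Phi(\partial_i'w).
\end{align}
The right sides involve only shorter words, on which $\Phi$ is already
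linear. Thus \eqref{E5.1.1} shows that $\Phi$ respects any reordering of the
letters after the first. It remains to exchange the first two letters.

By \eqref{E5.0.2}, $\partial_i(y_jw)=b_{ij}w+q_{ji}y_j\partial_iw$. Repeated
use of \eqref{E5.1.1} gives
$$\Phi(y_iy_jw)=(x_ix_j-b_{ij})\Phi(w)-x_i\Phi(\partial_jw)
-q_{ji}x_j\Phi(\partial_iw)+q_{ji}\Phi(\partial_j\partial_iw).$$
If $\{i,l\}$ and $\{j,m\}$ are disjoint edges, then $q_{lm}=q_{mi}=q_{ij}$,
so $y_m^{-1}y_l^{-1}=q_{ij}y_l^{-1}y_m^{-1}$. Hence
$\partial_j\partial_iw=q_{ij}\partial_i\partial_jw$. Compare the last display
with the one in which $i$ and $j$ are exchanged. Using \eqref{E5.0.1}, we get
$\Phi(y_jy_iw)=q_{ij}\Phi(y_iy_jw)$, as needed.

(2) If $i\notin B$, then $\partial_iy_B=\partial'_iy_B=0$. So
$x_i\Phi(y_B)=\Phi(y_iy_B)$ and $\Phi(y_B)x_i=\Phi(y_By_i)$, and part (1)
applies. If $i\in B$, put $w=y_{B\setminus\{i\}}$. By \eqref{E5.1.1} and
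\eqref{E5.1.2},
\begin{align*}
x_i\Phi(wy_i)&=x_i\Phi(w)x_i-\Phi(y_i\,\partial_i'w)
-\Phi(\partial_i\partial_i'w),\\
\Phi(y_iw)x_i&=x_i\Phi(w)x_i-\Phi((\partial_iw)\,y_i)
-\Phi(\partial_i'\partial_iw).
\end{align*}
Both $\partial_i\partial'_iw$ and $\partial_i'\partial_iw$ equal
$\sum_{j\neq l}b_{ij}b_{il}\,y_l^{-1}wy_j^{-1}$. For an edge $\{i,j\}$, the
element $y_jy_i$ commutes with $wy_j^{-1}$, which says that
$y_iwy_j^{-1}=y_j^{-1}wy_i$. So the middle terms also agree, and
$x_i\Phi(wy_i)=\Phi(y_iw)x_i$. By part (1), $\Phi(wy_i)$ and $\Phi(y_iw)$ are
nonzero multiples of $\Phi(y_B)$.
\end{proof}

Call $s\in\ZZ^n$ \emph{balanced} if, for each component $B$, the entries
$s_i$ with $i\in B$ have a common residue $m_B(s)\in\{0,\dots,\ell_B-1\}$
modulo $\ell_B$. By Lemma \ref{lem1.6}, this holds exactly when $y^s$
commutes with $y_iy_j$ for every edge $\{i,j\}$. Fix an order of the
components, and for balanced $s\in\NN^n$ put
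$$z_s=\prod_B\Big(\omega_B^{\,m_B(s)}\prod_{i\in B}x_i^{\,s_i-m_B(s)}\Big).$$
Then $\gr z_s$ is $y^s$ times a root of unity.

\begin{proposition}
\label{pro5.2}
Let $Z$ be the center of $A$.
\begin{enumerate}
\item[(1)] If $s\in\NN^n$ is balanced and $y_jy^s=\xi y^sy_j$, then
$x_jz_s=\xi z_sx_j$.
\item[(2)] The elements $z_\lambda$, for $\lambda\in\Lambda\cap\NN^n$, form a
$k$-basis of $Z$. The algebra $A$ is finite over $Z$, and its rank is nonzero
in $k$.
\item[(3)] The integer $f_i$ has a constant value $f_B$ on each component
$B$. If $|B|>1$, then $f_B$ divides $\ell_B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) From \eqref{E5.0.1} we get
$x_jx_i^m=q_{ij}^mx_i^mx_j+(1-q_{ij}^m)b_{ij}x_i^{m-1}$. So for $i\in B$ the
element $x_i^{\ell_B}$ commutes with every $x_j$ up to a scalar. By Lemma
\ref{lem5.1}(2) the same holds for $z_s$. The scalar can be read from the
leading terms.

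(2) Elements of $\Lambda$ are balanced, and the $z_\lambda$ are central by
part (1). Their leading terms form a basis of $Z(\gr A)\supseteq\gr Z$, so
they form a basis of $Z$. Finally, $A$ is free of rank $L^n$ over the central
subring $k[x_1^L,\dots,x_n^L]$, so its rank over $Z$ divides $L^n$.

(3) Apply Lemma \ref{lem1.6} to $g=y_iy_j$ for each edge.
\end{proof}

\section{Discriminant of $\VQA$ over its center}
\label{sec6}

Now let $A=\VQA$ be defined over a commutative domain $T$ with fraction field
$k$. A subscript denotes extension of scalars. Under the assumptions of
Section \ref{sec5}, the elements $\omega_B$ and $z_\lambda$ lie in $A_k$. To
find the constant $c$ we must control their denominators.

Let $\cO$ be a valuation ring with $T\subseteq\cO\subseteq k$ and residue
field $\kappa$. Choose a generator $\gamma_B$ of ${\mathfrak c}_B\cO$, and
put
$$z_\lambda'=z_\lambda\prod_B\gamma_B^{-m_B(\lambda)}\in A_\cO.$$

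\begin{lemma}
\label{lem6.1}
The elements $z_\lambda'$, for $\lambda\in\Lambda\cap\NN^n$, form an
$\cO$-basis of $Z(A_\cO)$.
\end{lemma}

\begin{proof}
They form a $k$-basis of $Z(A_k)$, so it suffices to show that their images
in $A_\kappa$ are linearly independent. Order the monomials of $A_\kappa$ by
degree and then lexicographically. Leading exponents add under
multiplication. The image of $\gamma_B^{-1}\omega_B$ is nonzero, and its
leading exponent $\mu_B$ is a vector of zeros and ones supported in $B$. Let
${\bf 1}_B$ be the indicator vector of $B$. The image of $z'_\lambda$ has
leading exponent
$$\lambda-\sum_Bm_B(\lambda)({\bf 1}_B-\mu_B).$$
We show that this vector determines $\lambda$.

Suppose that $\lambda$ and $\lambda'$ give the same vector. If $\mu_B\neq0$,
then $\lambda_i=\lambda'_i$ for $i$ in the support of $\mu_B$, so
$m_B(\lambda)=m_B(\lambda')$. Therefore
$$\lambda-\lambda'=\sum_{\mu_B=0}
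\big(m_B(\lambda)-m_B(\lambda')\big){\bf 1}_B.$$
If $\mu_B=0$, then $\omega_B$ has a nonzero constant term, so $B$ has a
perfect matching. By \eqref{E5.0.2}, $y_B$ then commutes with $y_l$ for
$l\notin B$, and it commutes with $y_i$, for $i\in B$, up to a root of unity
of order exactly $\ell_B$. Since $\lambda-\lambda'\in\Lambda$, it follows
that $\ell_B$ divides $m_B(\lambda)-m_B(\lambda')$ for each such $B$. Hence
$\lambda=\lambda'$.
\end{proof}

We also use the transitivity formula
\begin{equation}
\label{E6.1.1}\tag{E6.1.1}
d(A/C)=_{C^\times}N_{Z/C}\big(d(A/Z)\big)\,d(Z/C)^r.
\end{equation}
It holds whenever $A$ is free of rank $r$ over $Z$ and $Z$ is finite and free
over $C$. The usual proof by product bases applies, because
$\tr_{A/C}=\tr_{Z/C}\circ\tr_{A/Z}$.

\begin{proof}[Proof of Theorem \ref{thm0.2}]
Since $A_k$ is PI, so is $\gr A_k$, and the $q_{ij}$ are roots of unity.
Suppose $q_{ij}=1$ on an edge. Taking the trace of $x_jx_i-x_ix_j=a_{ij}$
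gives $ra_{ij}=0$. So $r=0$ in $k$ and $d(A/Z)=0$.

Otherwise Section \ref{sec5} applies to $A_k$. By Lemma \ref{lem5.1}(2) and
Proposition \ref{pro5.2}(3), the element $\prod_B\omega_B^{f_B-1}$ is normal,
and its leading term is $y_1^{f_1-1}\cdots y_n^{f_n-1}$ times a product of
parameters $q_{ij}$. Theorem \ref{thm0.1} gives the value of $r$ and the
formula for $d(A/Z)$ with some $c\in k^\times$. Up to a unit of $T$, the
scalar $c$ is the leading coefficient of $d(A/Z)$, so $c\in T$. If $T$ is a
field there is nothing more to prove. From now on $A$ is free over $Z$.

(1) The coordinates of $1$ in a $Z$-basis of $A$ generate the unit ideal, so
$Z$ is a direct summand of $A$. Hence $Z_\cO$ is a direct summand of $A_\cO$,
and $Z_\cO=Z_k\cap A_\cO=Z(A_\cO)$. We may therefore assume that $T=\cO$.

Put $C=\cO[x_1^L,\dots,x_n^L]$ and $h=[\Lambda:L\ZZ^n]$, so that $rh=L^n$.
Let $\Lambda_0=\Lambda\cap[0,L)^n$. Increasing $\lambda_i$ by $L$ multiplies
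$z'_\lambda$ by $x_i^L$. So, by Lemma \ref{lem6.1}, the $h$ elements
$z_\lambda'$ with $\lambda\in\Lambda_0$ form a $C$-basis of $Z$. For $|B|>1$,
the homomorphism $m_B\colon\Lambda/L\ZZ^n\to\ZZ/\ell_B\ZZ$ has image
$f_B\ZZ/\ell_B\ZZ$. Thus
$\sum_{\lambda\in\Lambda_0}2m_B(\lambda)=h(\ell_B-f_B)$, and
$$d(Z/C)=_{\cO^\times}\prod_{|B|>1}\gamma_B^{-h(\ell_B-f_B)}\cdot
\det\big(\tr_{Z/C}(z_\lambda z_\mu)\big)_{\lambda,\mu\in\Lambda_0}.$$

We now compare leading coefficients in \eqref{E6.1.1}. Roots of unity may be
ignored, since they are units of $\cO$. The leading terms of the $z_\lambda$,
for $\lambda\in\Lambda_0$, form a basis of $\gr Z_k$ over $\gr C_k$. So the
leading terms of the last determinant and of the norm can be computed in
$\gr Z_k$, provided that the results there are nonzero. In $\gr Z_k$ the
trace of $y^\lambda$ is $hy^\lambda$ if $\lambda\in L\ZZ^n$, and is zero
otherwise. Hence the determinant has leading coefficient $h^h$. In the same
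way, $d(A/C)$ has leading coefficient $(rh)^{rh}$. Since $\gr d(A/Z)$ is $c$
times a monomial, the norm of $d(A/Z)$ has leading coefficient $c^h$.
Altogether,
$$(rh)^{rh}=_{\cO^\times}c^h\,h^{rh}\prod_{|B|>1}\gamma_B^{-rh(\ell_B-f_B)}.$$
As $h\neq0$ in $k$ and $k^\times/\cO^\times$ is torsion-free, this proves
part (1).

(2) If the center of $\gr A$ is a polynomial ring, then both centers are
generated by the same powers of the variables
\cite[Lemma 4.3 and Proposition 6.1]{CYZ}. The leading coefficient of
$d(A/Z)$ is then $r^r$, up to $T^\times$, by
\cite[Proposition 1.4(1) and Lemma 1.5]{CYZ}.

Suppose instead that $r\in T^\times$. For an edge $\{i,j\}$ in $B$, the map
$s\mapsto s_i-s_j$ sends $\ZZ^n/\Lambda$ onto $\ZZ/\ell_B\ZZ$. So $\ell_B$
divides $r$. Since $1-q_{ij}$ divides $\ell_B$ in $T$, it is a unit, and
${\mathfrak c}_B=T$. By part (1), $c$ is a unit of the integral closure of
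$T$, and hence of $T$.
\end{proof}

\begin{example}
\label{ex6.2}
Let $\Gamma$ be the path $1,2,\dots,n$ with $n$ even, and let $q=q_{12}$ have
order $\ell\geq2$. By \eqref{E5.0.2}, $q_{ij}=q^{\pm1}$ for all $i\ne j$.
Elements of $\Lambda$ are balanced and $\Gamma$ has a perfect matching, so
$\Lambda=\ell\ZZ^n$. Define continuants by $H_0=1$, $H_1=x_1^\ell$ and
$$H_j=x_j^\ell H_{j-1}-b_{j-1,j}^\ell H_{j-2}.$$
We claim that
$$d(A/Z)=_{T^\times}\ell^{\,n\ell^n}H_n^{(\ell-1)\ell^{n-1}}.$$
Put $w_j=\Phi(y_1\cdots y_j)$ and $u_j=w_{j-1}^{-1}w_j$. By Lemma
\ref{lem5.1}(2), conjugation by $w_j$ rescales $x_1,\dots,x_j$. It preserves
\eqref{E5.0.1}, so it fixes the products along edges, and hence it rescales
$w_i$ for $i\le j$. Thus the $u_j$ satisfy the same commutation rules as the
$y_j$. By \eqref{E5.1.2}, $x_j=u_j+b_{j-1,j}u_{j-1}^{-1}$ for $j\ge2$. The
$q$-binomial theorem gives
$x_j^\ell=u_j^\ell+b_{j-1,j}^\ell u_{j-1}^{-\ell}$. So
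$H_n=u_1^\ell\cdots u_n^\ell=\pm w_n^\ell$, and Theorem \ref{thm0.2} proves
the claim. The case $n=2$ is \cite[Theorem 0.1]{CYZ}.
\end{example}

\begin{example}
\label{ex6.3}
Let $q_{ij}=-1$ for all $i\neq j$, with $2\neq0$ in $T$ and with any graph.
Put $C=T[x_1^2,\dots,x_n^2]$ and $G=(x_ix_j+x_jx_i)_{n\times n}$. Here
\eqref{E5.1.1} is the recursion for Chevalley's map from the exterior algebra
to the Clifford algebra. So $\omega=\Phi(y_1\cdots y_n)$ is the volume
element, and $\omega^2=\pm2^{-n}\det G$. For even $n$ we have $Z=C$ and
$\Omega=\omega$. For odd $n$ we have $\Omega=1$, $r=2^{n-1}$ and
$Z_k=C_k\oplus C_k\omega$, and we apply \eqref{E6.1.1} at each height one
prime of $C_k$. In both cases $d(A/C)$ is a scalar multiple of
$\omega^{2^n}$. Its leading coefficient is $2^{n2^n}$, so
$$d(A/C)=_{T^\times}2^{\,n2^{n-1}}(\det G)^{2^{n-1}}.$$
This contains \cite[Theorem 0.2]{CYZ}.
\end{example}

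\begin{example}
\label{ex6.4}
In Example \ref{ex6.3} take $T=\ZZ$, $n=3$, $a_{12}=a_{23}=1$ and
$a_{13}=0$. Put $X_i=x_i^2$. The element
$\zeta=2\omega=2x_1x_2x_3-x_1-x_3$ is central, and
$\zeta^2=X_1+X_3-4X_1X_2X_3$. The reduced trace $\frac12\tr$ sends $x_i$ to
$0$, sends $x_ix_j$ to $x_ix_j+x_jx_i$, and sends $x_1x_2x_3$ to $\zeta$. So
it maps $A$ into $Z$. Its Gram matrix on $1,x_1,x_2,x_2x_3$ is
$$\begin{pmatrix}
2&0&0&1\\
0&2X_1&1&\zeta\\
0&1&2X_2&0\\
1&\zeta&0&1-2X_2X_3
\end{pmatrix},$$
which has determinant $-1$. These four elements therefore form a $Z$-basis of
$A$, although $\gr A$ is not free over its center. We get $d(A/Z)=-2^4$,
whereas $r^r=2^8$. This agrees with Theorem \ref{thm0.2}(1), since $r=4$,
$\ell_B=2$, $f_B=1$ and ${\mathfrak c}_B=\frac12\ZZ$.
\end{example}

\section{Applications}
\label{sec7}

Let $A$ be as in Theorem \ref{thm0.5}, and put
$d=d(A/Z)=\prod_B\omega_B^{r(f_B-1)}$. The two propositions below prove that
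theorem. Once $d$ is known, the degree arguments are those of
\cite{CPWZ1,CPWZ2} and \cite{BZ}.

\subsection{Automorphisms}

\begin{proposition}
\label{pro7.1}
All automorphisms of $A$ are affine if and only if $f_i>1$ for all $i$.
\end{proposition}

\begin{proof}
Let $g$ be an automorphism. Each $g(x_i)$ has degree at least one, and every
term of $\omega_B$ other than $x_B$ omits some variables. So
$\deg g(\omega_B)=\sum_{i\in B}\deg g(x_i)$. Since $g(d)=_{k^\times}d$, we
obtain
$$\sum_i(f_i-1)\deg g(x_i)=\sum_i(f_i-1).$$
If every $f_i>1$, then $\deg g(x_i)=1$ for all $i$.

Conversely, suppose $f_i=1$. As $L\ZZ^n\subseteq\Lambda$, there is a
$\lambda\in\Lambda$ with $\lambda_i=-1$ and $\lambda_j\geq2$ for $j\neq i$.
Let $s$ be obtained from $\lambda$ by replacing $\lambda_i$ with $0$. Then
$y_jy^s=q_{ij}y^sy_j$ for all $j$. The $x_j$ with $j\neq i$ generate a
generalized quantum Weyl algebra $A'$, and \eqref{E5.0.2} shows that $s$ is
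balanced for $A'$. Proposition \ref{pro5.2}(1) provides $u\in A'$ of degree
at least two with $x_ju=q_{ij}ux_j$ for all $j\neq i$. The map that sends
$x_i$ to $x_i+u$ and fixes the other generators preserves \eqref{E5.0.1}. It
is an automorphism, and it is not affine.
\end{proof}

\subsection{Cancellation}

\begin{proposition}
\label{pro7.2}
If $f_i>1$ for all $i$, then $A$ is strongly cancellative.
\end{proposition}

\begin{proof}
Identify $A[t_1,\dots,t_m]$ with $E[s_1,\dots,s_m]$ by a given isomorphism,
and let $\deg_s$ be the total degree in the $s_j$. This ring is a domain, and
its discriminant over its center is $d$. Choose $a_1,\dots,a_r\in E$ linearly
independent over $Z(E)$. Then $\det(\tr(a_ia_j))$ is a nonzero element of
$Z(E)$, and $d$ divides it. Hence $\deg_sd=0$, and so $\deg_s\omega_B=0$ for
every $B$.

Let $I=\{i\in B\mid\deg_sx_i>0\}$. By Lemma \ref{lem5.1}(1), we may compute
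$\omega_B$ from \eqref{E5.0.3} using a word in which the letters from $I$
come last. This gives $\omega_B=\sum_{J\subseteq I}u_Jx_J$, where each $u_J$
is a polynomial in the $x_l$ with $l\in B\setminus I$, and $u_I\neq0$.
Therefore $0=\deg_s\omega_B=\sum_{i\in I}\deg_sx_i$, and $I$ is empty.

We have shown that $A\subseteq E$. Both algebras have GK-dimension $n$. If
some $v\in E$ had positive degree in the $t_j$, then the sum $\sum_jAv^j$
would be direct, and $E$ would have GK-dimension at least $n+1$. So $E=A$.
\end{proof}

\end{document}
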